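\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cn}{\mathcal N}
\newcommand{\mm}{\mathcal M}
\newcommand{\ee}{\mathcal E}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fs}{\mathfrak s}
\newcommand{\Si}{\Sigma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ver}{\operatorname{ver}}

\title{Congruences between abelian pseudomeasures,\\
without the $q$-expansion principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

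\noindent
Let $p$ be any prime number and $L/K$ a Galois extension of totally real
number fields, with group $\Si$. Fix a finite set $S$ of non-archimedean
primes of $K$ that includes those dividing $p$ and those ramified in $L$.
To a field $F$ between $K$ and $L$ we attach
\begin{itemize}
\item[] the group $\Si_F=G(L/F)$, and the Galois group $\Gamma_F$ of the
cyclotomic $\Z_p$-extension of $F$,
\item[] the largest abelian extension $F_S/F$ in which no finite prime
outside $S$ ramifies, and its largest totally real subfield $F_S^+$,
\item[] Serre's pseudomeasure $\lambda_F=\lambda_{F,S}$ on $G(F_S/F)$
(see [Se2]).
\end{itemize}
Put $G_S=G(K_S/K)$, $H_S=G(L_S/L)$, $H_S^+=G(L_S^+/L)$ and
$\Lambda=\Z_p[[H_S^+]]$. The transfer maps are written
$\ver_K^F:G_S\to G(F_S/F)$ and $\ver_F^L:G(F_S/F)\to H_S$. The M\"obius
function of finite groups is given by $\mu(1)=1$ and
$\sum_{P\le Q}\mu(P)=0$ for $Q\ne1$. For $g\in G_S$ let
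$g_F=\ver_K^Fg$ and $\tilde\lambda_{g_F}=2^{-[F:\Q]}(1-g_F)\lambda_F$,
and let $\fs_g$ be the image of
\[
 \sum_{K\subseteq F\subseteq L}\mu(\Si_F)\ver_F^L(\tilde\lambda_{g_F})
\]
in $\Q_p\otimes_{\Z_p}\Lambda$.\footnote{Denominators are allowed because
of the factors $2^{-[F:\Q]}$. For $p=2$ the integrality of $\fs_g$ is part
of what we prove.} Finally, $D$ is the discriminant of $L$.

\begin{theorem}
Let $d>1$ be an integer prime to $S$ and to $D|\Si|$, and let $g\in G_S$
be the Artin symbol of $d\fo_K$. Then $g_F$ has non-trivial image in
$\Gamma_F$ for every $F$, and $\fs_g$ lies in the trace ideal
$\tr_\Si(\Lambda)$ of $\Lambda^\Si$.
\end{theorem}

\noindent
For a $p$-group $\Si$, the existence of a $g$ with these two properties is
the main theorem of Ritter and Weiss in [RW2]. It supplies the congruences
needed in their proof [RW3] of the `main conjecture' of equivariant Iwasawa
theory. Our purpose is to give a simpler proof. It needs no hypothesis on
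$|\Si|$, and the closing Remark extends the congruence to every $g\in G_S$.

The proof in [RW2], like that for $|\Si|=p$ in [RW1], restricts Hilbert
Eisenstein series from each $F$ to $K$ and applies operators $U_{[F:K]}$.
The congruence is checked on the non-constant coefficients of the M\"obius
sum, using a divisibility theorem of [HI\"O]. It is then carried to the
constant terms at special cusps by the $q$-expansion principle of Deligne
and Ribet [DR], which rests on their irreducibility theorem for
Hilbert--Blumenthal moduli spaces in characteristic $p$. Kakde [Ka, \S3]
has shortened the treatment of the non-constant coefficients, for odd $p$
and arbitrary $\Si$, but still depends on [HI\"O] and on that principle.
Jin [Ji] uses Shintani cones instead, but only for $\Si$ of odd prime order.

Here the $q$-expansion principle is replaced by Lemma 2, a statement on
modular forms in one variable. We prove it by multiplying with the
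discriminant $\Delta$, applying Hecke operators $T_\ell$, and using that
spaces of modular forms have finite dimension. No moduli spaces or
comparisons of cusps occur, and counting free orbits replaces [HI\"O]. Of
the pseudomeasures, whose existence the statement presupposes, we use only
the defining formula (1).

Several ideas are borrowed. The M\"obius sum of Eisenstein series, the
description of its coefficients by fixed points, and the choice of a $g$
coming from $\Q$ are from [RW2]. Group ring coefficients are used in [Ka],
where restriction to a smaller base field is also suggested. Studying zeta
values by restriction to one variable goes back to Klingen and Siegel [Si]
and, $p$-adically, to Serre [Se1]. The statement of Lemma 2 is known: it is
a case of [DR, (0.3)] over $\Q$ and belongs to the theory of Serre [Se1]
and Katz [Kz]. We know no source for the proof given here, although
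comparing $T_\ell$ in two weights is a familiar device for congruent
eigenforms. Proposition 3 is classical (compare [DR, \S6]), and Lemma 4 is
the usual count of primitive necklaces, for an arbitrary finite group.

In \S1 the Theorem is reduced to a congruence in a finite group ring. The
two facts on modular forms are proved in \S2, and \S3 deduces the
congruence from them.

\section{A sufficient condition at finite level}

Write $\cn$ for absolute norms, and $\cn_F:G(F_S/F)\to\Z_p^\times$ for the
cyclotomic character, which takes the Artin symbol of $\fa$ to $\cn\fa$.
By the definition of $\lambda_F$ [Se2, \S3], for $h\in G(F_S/F)$ the
element $(1-h)\lambda_F$ is a $\Z_p$-valued measure with
\begin{equation}
 \int\chi\,\cn_F^{\,k}\;\mathrm d\big((1-h)\lambda_F\big)
 =\big(1-\chi(h)\cn_F(h)^k\big)\,L_S(1-k,\chi)
\end{equation}
for all characters $\chi$ of finite order and all even $k\ge2$.

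Let $A$ be the quotient of $H_S^+$ by a $\Si$-stable open subgroup. For a
non-zero integral ideal $\fb$ of $L$, let $[\fb]\in\Q[A]$ be its Artin
symbol in $A$ if $\fb$ is prime to $S$, and $0$ otherwise. For an ideal
$\fa$ of $F$ put $[\fa]=[\fa\fo_L]$, and put $[\delta]=[\delta\fo_L]$ for
$0\neq\delta\in\Z$. The series
\[
 Z_F(s)=\sum_{0\ne\fa\subseteq\fo_F}[\fa]\,\cn\fa^{-s}
\]
continues meromorphically, and $Z_F(1-k)\in\Q[A]$ for integers $k\ge1$ by
the theorem of Klingen and Siegel [Si]. For even $k\ge4$ set
\[
 w=k[L:\Q],\qquad
 \theta_k=\sum_F\mu(\Si_F)\,2^{-[F:\Q]}Z_F(1-|\Si_F|k).
\]
From now on $R=\Z_{(p)}=\Q\cap\Z_p$.

\begin{proposition}
The Theorem holds if, for every $A$ and every even $k\ge4$,
\begin{equation}
 (1-d^{\,w}[d])\,\theta_k\in\tr_\Si(R[A]).\tag{$\star$}
\end{equation}
\end{proposition}

\begin{proof}
In class field theory, transfer corresponds to extension of ideals. So
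$g_F$ is the Artin symbol of $d\fo_F$, and $\cn_F(g_F)=d^{[F:\Q]}$. This is
not a root of unity, hence $g_F$ is non-trivial in $\Gamma_F$.

For the same reason, the map $\pi_F:G(F_S/F)\to A$ induced by $\ver_F^L$
takes the Artin symbol of $\fa$ to $[\fa]$. Applying (1) to the composites
of $\pi_F$ with the characters of $A$, we get
\[
 (1-d^{\,w}[d])\,\theta_k
 =\sum_F\mu(\Si_F)\int\pi_F\,\cn_F^{\,|\Si_F|k}\;
 \mathrm d\tilde\lambda_{g_F}\qquad\text{in }\Q_p[A].
\]
Take $k=j!$ and let $j\to\infty$. Then $\cn_F^{\,k}\to1$ uniformly, so the
right side tends to the image of $\fs_g$ in $\Q_p[A]$. By $(\star)$ this
image lies in the closed set $\tr_\Si(\Z_p[A])$.

Thus the $x\in\Lambda$ for which $\tr_\Si x$ and $\fs_g$ agree in $\Q_p[A]$
form a non-empty closed set, which shrinks as $A$ grows. As $\Lambda$ is
compact, some $x$ lies in all these sets. The $\Si$-stable open subgroups
of $H_S^+$ are cofinal, so $\fs_g=\tr_\Si x$.
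\end{proof}

\section{Modular forms in one variable}

Let $\mm_w(N)$ be the finite-dimensional complex space of modular forms of
weight $w$ on $\Gamma_1(N)$. We identify a form with its expansion in
$q=e^{2\pi iz}$. For $d$ prime to $N$ one sets
$\langle d\rangle f=f|_w\gamma$, where $\gamma\in\Gamma_0(N)$ has lower
right entry $\equiv d\bmod N$. For a prime $\ell\nmid N$, the Hecke
operator on $\mm_w(N)$ is given by
\begin{equation}
 T_\ell f=U_\ell f+\ell^{\,w-1}(\langle\ell\rangle f)(q^\ell),
 \qquad\text{where }\ U_\ell\sum a_mq^m=\sum a_{\ell m}q^m
\end{equation}
[DS, Proposition 5.2.2].

\begin{lemma}
Let $W$ be a finite-dimensional $\Q$-vector space, $T\subseteq W$ a
finitely generated $R$-submodule, and $d$ an integer prime to $Np$. Let
$f\in\mm_w(N)\otimes_\Q W$. Suppose that $f$ and $\langle d\rangle f$ have
constant terms $a,a'\in W$, and that all their other coefficients lie
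in $T$. Then $a-d^{\,w}a'\in T$.
\end{lemma}

\begin{proof}
An $R$-basis of $T$ extends to a $\Q$-basis of $W$. Hence $x\in W$ lies in
$T$ as soon as $\eta(x)\in R$ for all linear forms $\eta:W\to\Q$ with
$\eta(T)\subseteq R$. We may therefore assume $W=\Q$ and $T=R$.

Choose $e\ge1$ with $p^ea,\,p^ea'\in R$, and let
$\Delta=q\prod_{m\ge1}(1-q^m)^{24}\in\mm_{12}(1)$. By Dirichlet's theorem
there are infinitely many primes $\ell\equiv d\bmod Np^e$. For each of
them put
\[
 \Phi_\ell=f\cdot T_\ell\Delta-T_\ell(f\Delta)\ \in\ \mm_{w+12}(N).
\]
We compute modulo the additive subgroup $R[[q]]$ of $\Q[[q]]$. We have
$f\Delta\equiv a\Delta$ and
$\langle\ell\rangle(f\Delta)=(\langle d\rangle f)\Delta\equiv a'\Delta$.
So (2), in weights $12$ and $w+12$, gives
\[
 f\cdot T_\ell\Delta\equiv a\,U_\ell\Delta+\ell^{11}a\,\Delta(q^\ell),
 \qquad
 T_\ell(f\Delta)\equiv a\,U_\ell\Delta+\ell^{\,w+11}a'\Delta(q^\ell).
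\]
Since $(\ell^{\,w}-d^{\,w})a'\in R$, it follows that
\begin{equation}
 \Phi_\ell\equiv\ell^{11}(a-d^{\,w}a')\,\Delta(q^\ell).
\end{equation}

In particular, all $\Phi_\ell$ lie in the $R$-module
$Y=\mm_{w+12}(N)\cap p^{-e}R[[q]]$. By finite dimensionality there is a $B$
such that forms in $\mm_{w+12}(N)$ are determined by their first $B$
coefficients. So $Y$ embeds in $(p^{-e}R)^B$ and is finitely generated.
Then $Y/p^eY$ is finite, and the $\Phi_\ell$ fall into finitely many
classes modulo $R[[q]]$.

Suppose that $a-d^{\,w}a'\notin R$. By (3), the first coefficient of
$\Phi_\ell$ outside $R$ is then that of $q^\ell$. So different primes
$\ell$ give different classes, a contradiction.
\end{proof}

We return to the group $A$ of \S1. Choose an integer $M>1$, prime to $d$,
that is divisible by the primes in $S$ and by the conductor of the
extension of $L$ with group $A$. That extension is totally real, so its
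reciprocity law involves no sign conditions. Hence, for every fractional
ideal $\fc$ of any $F$,
\begin{equation}
 [x\fc],\ \text{ for }0\ne x\in\fc^{-1},\
 \text{ depends only on }x\bmod M\fc^{-1}.
\end{equation}
Indeed, if $x'\equiv x$, then $x\fc$ and $x'\fc$ have the same prime
factors above $S$. If there are none, $x'/x$ is congruent to $1$ modulo the
conductor.

\begin{proposition}
Let $n=[F:\Q]$, let $k\ge4$ be even, and put
\[
 E_{F,k}(z)=2^{-n}Z_F(1-k)
 +\sum_{0\ll\alpha\in\fa\subseteq\fo_F}
 [\fa]\,\cn\fa^{k-1}\,q^{\tr_{F/\Q}\alpha},
\]
the sum being over pairs $(\alpha,\fa)$. Then
$E_{F,k}\in\mm_{nk}(MD)\otimes_\Q\Q[A]$ and
$\langle d\rangle E_{F,k}=[d]E_{F,k}$.
\end{proposition}

\begin{proof}
This is Hecke's Eisenstein series restricted to the diagonal. We recall the
computation, since the factor $2^{-n}$ and the action of $\langle d\rangle$
both matter. Extend the trace and the norm of $F$ to $F\otimes\C=\C^n$,
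and put $\mathbf e(t)=e^{2\pi i\tr t}$ and
$\kappa=\big((k-1)!/(2\pi i)^k\big)^n$.

Fix a fractional ideal $\fc$, and let $\fc'$ be the dual of $M\fc^{-1}$
under the trace form. The different of $F$ divides $D$, so
$MD\fc'\subseteq\fc\subseteq M\fc'$. By (4), $\varphi(x)=[x\fc]$ defines a
function on $\fc^{-1}/M\fc^{-1}$. Its Fourier transform is
\[
 \hat\varphi(v)=\operatorname{vol}(\R^n/M\fc^{-1})^{-1}
 \sum_{x\in\fc^{-1}/M\fc^{-1}}\varphi(x)\,\mathbf e(-xv),
 \qquad v\in\fc'/M\fc'.
\]
Both functions are invariant under $\fo_F^\times$. Consider
\[
 E_\fc(z)=\kappa\sum_{0\ne(y,v)\in(\fc\times\fc')/\fo_F^\times}
 \hat\varphi(v)\,\cn(yz+v)^{-k}.
\]
As $k>2$, this series and its transforms under $\mathrm{SL}_2(\Z)$ converge
absolutely [Fr, Chapter I, \S5]. On a vertical half strip
$|\mathrm{Re}\,z|\le C$, $\mathrm{Im}\,z\ge1/C$, their terms are bounded by
a fixed multiple of their absolute values at $z=i$. So they are
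holomorphic, and bounded at $i\infty$.

A matrix
$\gamma=\big(\begin{smallmatrix}a&b\\c&\delta\end{smallmatrix}\big)
\in\Gamma_0(MD)$ permutes $\fc\times\fc'$ by
$(y,v)\mapsto(y',v')=(y,v)\gamma$, and $v=av'-by'\equiv av'\bmod M\fc'$.
Substituting $\delta x$ for $x$ in the definition of $\hat\varphi$, and
using $a\delta\equiv1\bmod M$, we find
$\hat\varphi(v)=\hat\varphi(av')=[\delta]\hat\varphi(v')$. Therefore
$E_\fc|_{nk}\gamma=[\delta]E_\fc$. By (4), $[\delta]$ depends only on
$\delta\bmod M$. So $E_\fc$ has the two properties claimed for $E_{F,k}$.

It remains to expand $E_\fc$. For fixed $y\ne0$, take the function on
$\R^n$ that equals $|\cn t|^{k-1}\mathbf e(tyz)$ where $ty\gg0$ and
vanishes elsewhere. Its integral against $\mathbf e(tv)$ is
$\kappa\,\cn(yz+v)^{-k}$, as $k$ is even. Poisson summation gives
\begin{equation}
 \kappa\sum_{v\in\fc'}\hat\varphi(v)\,\cn(yz+v)^{-k}
 =\sum_{x\in\fc^{-1},\ xy\gg0}\varphi(x)\,|\cn x|^{k-1}q^{\tr(xy)}.
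\end{equation}
For $y=0$, put
$\zeta(s,\varphi)=\sum_{0\neq x\in\fc^{-1}/\fo_F^\times}
\varphi(x)|\cn x|^{-s}$, and define $\zeta(s,\hat\varphi)$ likewise by
summing over $\fc'$. With $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$, Hecke's
functional equation (see [Ta, \S4.4]) reads
\[
 \Gamma_\R(1-s)^n\zeta(1-s,\varphi)=\Gamma_\R(s)^n\zeta(s,\hat\varphi).
\]
Since $\Gamma_\R(k)/\Gamma_\R(1-k)=2\,(k-1)!/(2\pi i)^k$, the terms with
$y=0$ add up to
\begin{equation}
 \kappa\,\zeta(k,\hat\varphi)=2^{-n}\zeta(1-k,\varphi).
\end{equation}
Finally, $(x,y)\mapsto(xy,x\fc)$ maps the pairs occurring in (5), with $y$
running through representatives modulo units, bijectively onto the pairs
$(\alpha,\fa)$ with $\fa$ in the ideal class of $\fc$. So (5) and (6) show
that $E_{F,k}=\sum_\fc\cn\fc^{k-1}E_\fc$, where $\fc$ runs through
representatives of the ideal classes of $F$.
\end{proof}

\section{End of the proof: free orbits}

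\begin{lemma}
For a finite group $Q$ and $u\in R$, the sum
$\sum_{P\le Q}\mu(P)\,u^{[Q:P]}$ lies in $|Q|R$.
\end{lemma}

\begin{proof}
Only the class of $u$ modulo $|Q|R$ matters, so let $u$ be a positive
integer. The group $Q$ acts by translation on the maps
$Q\to\{1,\dots,u\}$, and a subgroup $P$ fixes $u^{[Q:P]}$ of them. So the
sum counts a map with stabilizer $Q'$ with weight $\sum_{P\le Q'}\mu(P)$.
It is thus the number of maps with trivial stabilizer, and these fall into
orbits of length $|Q|$.
\end{proof}

We now verify $(\star)$. Fix $A$ and $k$, put $T=\tr_\Si(R[A])$ and
$N=MD|\Si|$, and define
\[
 \ee(z)=\sum_{K\subseteq F\subseteq L}
 \mu(\Si_F)\,E_{F,\,|\Si_F|k}\big(|\Si_F|\,z\big).
\]
Every summand has weight $w=k[L:\Q]$. The substitution $z\mapsto|\Si_F|z$
multiplies the level by $|\Si_F|$ and commutes with $\langle d\rangle$. By
Proposition 3, therefore, $\ee$ lies in $\mm_w(N)\otimes_\Q\Q[A]$, has
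constant term $\theta_k$, and satisfies $\langle d\rangle\ee=[d]\ee$.

We claim that, for $m\ge1$, the coefficient of $q^m$ in $\ee$ lies in $T$.
The group $\Si$ acts on the finite set
\[
 X=\{(\beta,\fb):\ 0\ll\beta\in\fb\subseteq\fo_L,\ \ \fb\text{ prime to }S,
 \ \ \tr_{L/\Q}\beta=m\}.
\]
As $L/F$ is unramified outside $S$, a $\Si_F$-stable ideal prime to $S$ is
extended from a unique ideal of $F$. Also
$\tr_{L/\Q}\alpha=|\Si_F|\tr_{F/\Q}\alpha$ for $\alpha\in F$. So
$(\alpha,\fa)\mapsto(\alpha,\fa\fo_L)$ identifies the pairs contributing to
$q^m$ in the summand for $F$ with the $\Si_F$-fixed points of $X$. Since
$\cn(\fa\fo_L)=\cn\fa^{|\Si_F|}$, the coefficient of $q^m$ is
\[
 \sum_{x=(\beta,\fb)\in X}c_x\,[\fb],\qquad
 c_x=\cn\fb^{k}\sum_{P\le Q_x}\mu(P)\,\cn\fb^{-1/|P|},
\]
where $Q_x$ is the stabilizer of $x$ in $\Si$. The number
$\cn\fb^{1/|Q_x|}$ is the norm of an ideal of the fixed field of $Q_x$, and
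is an integer prime to $p$. Lemma 4, with $u$ its inverse, gives
$c_x\in|Q_x|R$. Moreover $c_x$ is constant on $\Si$-orbits, and
$[\fb^\sigma]=[\fb]^\sigma$. Hence the orbit of $x$ contributes
$\frac{c_x}{|Q_x|}\tr_\Si[\fb]\in T$, and the claim follows.

The element $[d]$ is fixed by $\Si$, so the non-constant coefficients of
$\langle d\rangle\ee=[d]\ee$ lie in $T$ as well. Lemma 2, with $W=\Q[A]$,
now gives $\theta_k-d^{\,w}[d]\theta_k\in T$. This is $(\star)$, and by
Proposition 1 the Theorem is proved. \qed

\begin{remark}
It follows that $\fs_h\in\tr_\Si(\Lambda)$ for \emph{every} $h\in G_S$.
Given $A$, put $\gamma=g_L^{|A|}$. The elements $g_L,h_L$ are fixed by
$\Si$, and $(1-g_L)\fs_h=(1-h_L)\fs_g$. Hence
$(\gamma-1)\fs_h\in\tr_\Si(\Lambda)$. The image of $\gamma$ topologically
generates an open subgroup of $\Gamma_L\simeq\Z_p$, so there is a
continuous function $\psi:H_S^+\to\Gamma_L\to\Z_p$ with
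$\psi(\gamma x)=\psi(x)+1$. It is $\Si$-invariant, since $\Si$ acts
trivially on $\Gamma_L$. Let $\pi:H_S^+\to A$ be the projection. The map
$\nu\mapsto\int\psi\,\pi\,\mathrm d\nu$ takes $\tr_\Si(\Lambda)$ into
$\tr_\Si(\Z_p[A])$. Because $\pi(\gamma)=1$, it takes $(\gamma-1)\fs_h$ to
$\int\pi\,\mathrm d\fs_h$, the image of $\fs_h$ in $\Q_p[A]$. One concludes
by compactness, as in Proposition 1.
\end{remark}

\end{document}
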